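\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{follow}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\one}{{\bf 1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\Ho}{{\rm H}_0^1}

\begin{document}
\begin{center}
{\LARGE \bf Sharp Eigenvalue Asymptotics\\[2mm] in a Twisted Waveguide}

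\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Dirichlet Laplacian in a tube twisted at the rate
$\beta-\eps(x_3)$, where $\beta$ is constant or periodic and $\eps$ vanishes at
infinity. We count the eigenvalues at distance greater than $\lambda$ from the
bottom of the essential spectrum, or from any regular edge of a gap. If
$\eps(x_3)\sim L|x_3|^{-\alpha}$ with $0<\alpha<2$ and the decay is regular, a
Weyl formula holds as $\lambda\downarrow0$ with remainder $O(1)$. If only the
first derivative of $\eps$ is controlled, the remainder is
$O(\lambda^{(\alpha-2)/3\alpha})$, and this exponent is optimal. For $\alpha=2$
the counting function equals, up to $O(1)$, a number of zeros of solutions of
explicit ordinary differential equations, also for the critical value of $L$.
The known main terms hold without any regularity of $\eps$, of $\beta$, or of
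the cross-section.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the bound states of the Dirichlet Laplacian in the
tube $\Omega_\theta$ swept out by a bounded domain $\omega\subset\re^2$ which
moves along the $x_3$-axis and turns by the angle $\theta(x_3)$. We write
$\dot\theta=\beta-\eps$, where $\beta$ is constant or periodic and $\eps$ tends
to zero at infinity.

A local twist of a straight tube is repulsive \cite{EKK}, whereas a local
slowing down of a constant twist binds a state \cite{ExK}; see
\cite{BHK,BMPP} for later work on these effects. Briet, Kova\v r\'{\i}k, Raikov
and Soccorsi \cite{BKRS} considered constant $\beta>0$ and perturbations
$\eps(x)\sim L|x|^{-\alpha}$ with $\dot\eps(x)=O(|x|^{-\alpha-1})$. They found
the main term of the number $\N(\lambda)$ of eigenvalues lying more than
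$\lambda$ below the essential spectrum. It is of order $\lambda^{1/2-1/\alpha}$
if $\alpha<2$, and of order $|\ln\lambda|$ if $\alpha=2$ and $L$ exceeds a
critical value. Raikov \cite{R} extended this to periodic $\beta\in C^4$ and to
all regular edges of spectral gaps, assuming bounds on four derivatives of
$\eps$. To our knowledge these are the strongest results on the problem. They
contain no remainder estimate, and they do not decide whether $\N$ is bounded
at the critical value of $L$.

For periodic ordinary differential operators the critical case is well
understood through oscillation theory, see \cite{Sch,KT}. For periodic elliptic
operators, remainder estimates are known in the different regime of large
coupling, see \cite{Lev,Iv}.

Here we determine $\N(\lambda)$ up to a bounded error, in the full setting of
\cite{R}. Our main result, Theorem \ref{main}, says that for regularly decaying
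$\eps$ and $\alpha<2$ the function $\N(\lambda)$ differs by $O(1)$ from the
phase-space volume defined by the exact band functions. For power-like $\eps$
this gives all the unbounded terms of its expansion, and the term found in
\cite{BKRS} is the only one if $\alpha>2/3$. Under the hypotheses of
\cite{BKRS} alone a bounded remainder is false, and we find the optimal
exponent. We also settle the critical case, and show that the main terms
require no condition on derivatives.

We first recall the band structure of the periodic tube and check that the
bottom of its spectrum is always a regular edge. We then prove, for an
arbitrary decaying $\eps$, a two-sided comparison with one-dimensional
Schr\"odinger operators, Theorem \ref{reduction}. In contrast to \cite{BKRS,R},
we do not linearize in $\eps$, and the error is a potential of the size of the
local oscillation of $\eps$. The asymptotic formulae then follow from
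oscillation theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet Laplacian}
\subsection{The general case}

Let $\omega\subset\re^2$ be bounded, open and connected; nothing is assumed
about its boundary. Put $\Omega=\omega\times\re$,
$\nabla_t=(\pd_1,\pd_2)$ and $\pd_\varphi=x_1\pd_2-x_2\pd_1$. For real
$b\in{\rm L}^\infty(\re)$ let $H_b$ be the self-adjoint operator in
$\Lt(\Omega)$ with the form
$$
\int_\Omega\big(|\nabla_tu|^2+|b(x_3)\pd_\varphi u+\pd_3u|^2\big)
=\int_\Omega G_b\nabla u\cdot\overline{\nabla u},\qquad u\in\Ho(\Omega).
$$
The real symmetric matrix $G_b$ defined by this identity is bounded and
uniformly positive, and $|G_b-G_{b'}|\le C|b-b'|$ pointwise for $b,b'$ in a
bounded set. If $\theta$ is Lipschitz, undoing the rotation identifies the
Dirichlet Laplacian in $\Omega_\theta$ with $H_{\dot\theta}$. We also regard
$H_b$ as a bounded map $\Ho(\Omega)\to{\rm H}^{-1}(\Omega)$.

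We write $\jb x=(1+x^2)^{1/2}$. For a self-adjoint $T$, we denote by $n_-(T)$
the dimension of its negative spectral subspace. The letters $c,C$ denote
positive constants independent of $\lambda$.

\subsection{Periodic twisting}

Let $\beta\in{\rm L}^\infty(\re)$ be real and periodic. After a dilation its
period is $1$; put $\T=\re/{\mathbb Z}$. For a constant $e\in\re$, the Bloch
transform
$$
({\mathcal G}u)(x_t,x_3;k)=(2\pi)^{-1/2}\sum_{n\in\mathbb Z}
e^{-ik(x_3+n)}u(x_t,x_3+n)
$$
decomposes $H_{\beta-e}$ into the operators $h(k,e)$, $k\in\re/2\pi\mathbb Z$,
with the forms
$$
q_{k,e}[u]=\int_{\omega\times\T}\big(|\nabla_tu|^2
+|((\beta-e)\pd_\varphi+\pd_3+ik)u|^2\big),\qquad u\in\Ho(\omega\times\T).
$$
These operators have compact resolvent and depend analytically on $(k,e)$. Let
$E_l(k,e)$, $l\ge1$, be their eigenvalues in non-decreasing order.

Let $\E\in\sigma(H_\beta)$ be an edge of a spectral gap, possibly of the
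semi-infinite one. Put $\tau=1$ if the gap lies below $\E$, and $\tau=-1$ if it
lies above. Following \cite{R}, we call $\E$ \emph{regular} if it is an
eigenvalue of $h(k,0)$ only at finitely many points $k_1,\dots,k_M$, and at
each of them it is simple and is a non-degenerate extremum of the band
function. Let $E_l$ be this band function. Then
$$
z_j(p,e):=\tau\big(E_l(k_j+p,e)-\E\big)
=\mu_jp^2-\kappa_je+O(|p|^3+|pe|+e^2),\qquad\mu_j>0,
$$
is analytic near the origin. If $\psi_j(p)$ is a normalized eigenfunction of
$h(k_j+p,0)$ for this band, chosen smooth in $p$, then first-order perturbation
theory gives
$$
\kappa_j=2\tau\,{\rm Re}\int_{\omega\times\T}
(\beta\pd_\varphi+\pd_3+ik_j)\psi_j(0)\;\overline{\pd_\varphi\psi_j(0)}.
$$
By the Weierstrass preparation theorem, near $(p,e,\lambda)=0$ we have
\begin{equation}\label{prep}
z_j(p,e)+\lambda=u_j(p,e,\lambda)\,\pi_j(p,e,\lambda),\qquad
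\pi_j:=(p-\xi_j(e,\lambda))^2-V_j(e,\lambda),
\end{equation}
where $u_j>0$, $\xi_j$ and $V_j$ are real analytic, $\xi_j(0,0)=0$, and
\begin{equation}\label{Vlin}
V_j(e,\lambda)=\frac{\kappa_je-\lambda}{\mu_j}+O(e^2+\lambda^2).
\end{equation}
Thus $2(V_j)_+^{1/2}$ is the length of the interval of small $p$ on which
$z_j(p,e)<-\lambda$. We use these functions for $|e|\le e_0$ and
$0\le\lambda\le e_0$, where $e_0>0$ is small and depends only on $\omega$,
$\beta$ and $\E$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Effective Mass at the Bottom of the Spectrum}

The next statement is proved in \cite[Theorem 3.1]{BKRS} for constant $\beta$,
and in \cite[Proposition 2.2]{R} for smooth $\beta$ and $\pd\omega$. The same
ground-state substitution works without smoothness.

\begin{pr}\label{bottom}
The edge $\inf\sigma(H_\beta)$ is regular, with $M=1$ and $k_1=0$.
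\end{pr}

\begin{proof}
Let $\psi\ge0$ be a normalized ground state of $h(0,0)$. By the interior
De Giorgi--Nash and Harnack estimates \cite[Chapter 8]{GT}, it is continuous and
positive. For $u\in C_0^\infty(\omega\times\T)$ put $v=u/\psi$. Testing the
equation for $\psi$ with $\psi|v|^2$, we get
\begin{align*}
q_{k,0}[u]-E_1(0,0)\|u\|^2
&=\int\psi^2\big(|\nabla_tv|^2+|(\beta\pd_\varphi+\pd_3+ik)v|^2\big)\\
&\ge c\int\psi^2\big(|\nabla_tv|^2+|(\pd_3+ik)v|^2\big).
\end{align*}
By Fatou's lemma the inequality between the outer terms extends to
$u\in\Ho(\omega\times\T)$. The last integral vanishes only if $e^{ikx_3}v$ is
constant. For $|k|\le\pi$ and $u\neq0$ this forces $k=0$ and $u\in\mathbb C\psi$.
So $E_1(0,0)$ is simple, and is the strict minimum of $E_1(\cdot,0)$.

Fix a disk $\omega'\Subset\omega$. Expanding $v$ in a Fourier series in $x_3$,
we bound the last integral from below by $ck^2\int_{\omega'\times\T}|u|^2$.
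Take for $u$ the normalized ground state of $h(k,0)$, which tends to $\psi$ as
$k\to0$. This gives $E_1(k,0)-E_1(0,0)\ge ck^2$ for small $k$.
\end{proof}

At this edge we drop the index $j$. If $\beta$ is constant, then $\psi$ does
not depend on $x_3$, and near the origin $E_1(p,e)={\sf E}(p,\beta-e)$, where
${\sf E}(p,b)$ is the lowest Dirichlet eigenvalue of
$-\Delta_t-(b\pd_\varphi+ip)^2$ in $\omega$. Hence $\mu$ is the constant so
denoted in \cite{BKRS}, and $\kappa=2\beta\|\pd_\varphi\psi\|^2_{\Lt(\omega)}$.
If $\beta>0$, $\pd\omega\in C^2$ and $0\in\omega$, then $\kappa>0$ unless
$\omega$ is a disk centered at the origin \cite[Proposition 2.2]{BKRS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalue Asymptotics for the Perturbed Twisting}
\subsection{The perturbation}\label{ss:pert}

From now on $\eps:\re\to\re$ is bounded and measurable, $\eps(x)\to0$ as
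$|x|\to\infty$, and $\E$ is a regular edge.

For $\zeta\in C_0^\infty(\re)$, the map $u\mapsto\zeta(x_3)\nabla u$ is compact
from $D(H_\beta)$ to $\Lt$. Indeed, if $u_n\to0$ weakly in $D(H_\beta)$, then
$u_n\to0$ in $\Lt$ on bounded parts of $\Omega$, and testing $H_\beta u_n$ with
$\zeta^2u_n$ shows that $\zeta\nabla u_n\to0$. Therefore
\begin{equation}\label{compact}
H_{\beta-\eps}^{-1}-H_\beta^{-1}
=(\nabla H_{\beta-\eps}^{-1})^*(G_\beta-G_{\beta-\eps})\nabla H_\beta^{-1}
\end{equation}
is compact, and the two operators have the same essential spectrum.

Fix $\lambda_0>0$ smaller than the length of the gap. Let $\N(\lambda)$ be the
number of eigenvalues of $\tau(H_{\beta-\eps}-\E)$ in $(-\lambda_0,-\lambda)$,
counted with multiplicity. At the bottom of the spectrum it differs by a
constant from the number of all eigenvalues below $\E-\lambda$. Its classical
counterpart is
$$
\W(\lambda)=\frac1{2\pi}\sum_{l\ge1}\big|\{(x,k)\in\re\times[-\pi,\pi):\
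-\lambda_0<\tau(E_l(k,\eps(x))-\E)<-\lambda\}\big| .
$$
Fix $R$ such that $|\eps(x)|\le e_0$ for $|x|\ge R$. Let $\eps_\flat$ be equal
to $\eps$ there and to zero elsewhere, and put
$U_{j,\lambda}(x)=V_j(\eps_\flat(x),\lambda)$. The region $|x|<R$ contributes
$O(1)$ to $\W$, so \eqref{prep} gives
\begin{equation}\label{WU}
\W(\lambda)=\frac1\pi\sum_{j=1}^M\int_\re U_{j,\lambda}(x)_+^{1/2}\,dx+O(1).
\end{equation}
For constant $\beta$ and $\E=\inf\sigma(H_\beta)$ this is, up to $O(1)$, the
area of the set $\{(x,p)\in\re^2:{\sf E}(p,\beta-\eps(x))<\E-\lambda\}$ divided
by $2\pi$.

A \emph{weight} is a measurable function $w>0$ on $\re$ which tends to zero at
infinity and satisfies $w(x)\le Cw(y)\jb{x-y}^\gamma$ for some $\gamma\ge0$. We
say that $\eps$ \emph{varies by} $O(w)$ if
$$
|\eps(x)-\eps(y)|\le Cw(x)\quad\text{whenever }|x-y|\le1 .
$$
Such a weight always exists, for instance
\begin{equation}\label{wcan}
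w(x)=\sup_{y\in\re}\ \jb{x-y}^{-3}
\Big(\jb y^{-3}+\sup_{|y'-y|\le1}|\eps(y')-\eps(y)|\Big).
\end{equation}

\subsection{Main results}

All asymptotic relations below refer to $\lambda\downarrow0$. We put
$\nu=\frac1\alpha-\frac12$ and use two hypotheses.

\begin{assumption}\label{A1}
For some $\alpha\in(0,2]$ and $L\in\re$ we have $|x|^\alpha\eps(x)\to L$ as
$|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{A2}
There are $\alpha\in(0,2)$, $\delta>0$ and a real $C^2$ function $\eps_0$,
vanishing at infinity, such that for large $|x|$ the function $g=|\dot\eps_0|$
satisfies
$$
g\ge c|x|^{-1-\alpha},\qquad|x\ddot\eps_0|\le Cg,\qquad
|\eps-\eps_0|\le C\big(g+|x|^{-1/2-\delta}g^{1/2}\big).
$$
\end{assumption}

The second one allows $\eps_0=L|x|^{-\alpha}$ with $L\ne0$, and also slower
decay such as $1/\ln|x|$. Let $Z_j(\rho)$ be the number of zeros in
$(-\rho,\rho)$ of a fixed non-trivial real solution of
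\begin{equation}\label{ode}
\mu_jy''+\kappa_j\eps(x)y=0 .
\end{equation}

\begin{theorem}\label{main}
{\rm(i)} If Assumption \ref{A2} holds and all $\kappa_j\ne0$, then
$$\N(\lambda)=\W(\lambda)+O(1).$$
{\rm(ii)} If $\alpha\in(0,2)$, $\eps=O(\jb x^{-\alpha})$, and $\eps$ varies by
$O(\jb x^{-1-\alpha})$, then
$$\N(\lambda)=\W(\lambda)+O(\lambda^{-2\nu/3}).$$
{\rm(iii)} If Assumption \ref{A1} holds with $\alpha=2$, and $\eps$ varies by
$O(\jb x^{-2-\delta})$ for some $\delta>0$, then
$$\N(\lambda)=\sum_{j=1}^MZ_j(\lambda^{-1/2})+O(1).$$
In particular, the eigenvalues in the gap accumulate at $\E$ if and only if one
of the equations \eqref{ode} is oscillatory.\\
{\rm(iv)} Let only Assumption \ref{A1} hold. If $\alpha<2$, then, with $B$
the beta function,
$$
\lim\lambda^\nu\N(\lambda)=c_0:=\frac2{\pi\alpha}B\Big(\frac32,\nu\Big)
\sum_{j=1}^M\frac{(\kappa_jL)_+^{1/\alpha}}{\sqrt{\mu_j}},
$$
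and $\N$ is bounded if all $\kappa_jL<0$. If $\alpha=2$, then
$$
\lim\frac{\N(\lambda)}{|\ln\lambda|}=d_0:=\frac1\pi\sum_{j=1}^M
\Big(\frac{\kappa_jL}{\mu_j}-\frac14\Big)_+^{1/2},
$$
and $\N$ is bounded if all $4\kappa_jL<\mu_j$, in particular if $\eps=o(x^{-2})$.
\end{theorem}

\begin{follow}\label{expansion}
Let $\eps(x)=L|x|^{-\alpha}+O(|x|^{-1-\alpha/2-\delta})$ as $|x|\to\infty$, with
$\delta>0$.\\
{\rm(i)} If $\alpha\in(0,2)$ and all $\kappa_jL\ne0$, then
$$
\N(\lambda)=\sum_{0\le m<\nu}c_m\lambda^{m-\nu}+c_*|\ln\lambda|+O(1),
$$
where $m$ runs over integers, the coefficients are determined by $\alpha$, $L$
and the Taylor coefficients of the $V_j$, and $c_*=0$ unless $\nu$ is an
integer. In particular, $\N(\lambda)=c_0\lambda^{-\nu}+O(1)$ if $\alpha>2/3$.\\
{\rm(ii)} If $\alpha=2$, then $\N(\lambda)=d_0|\ln\lambda|+O(1)$ for every $L$.
\end{follow}

An unbounded integer-valued function cannot be approximated within $o(1)$ by a
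continuous one, so the remainders $O(1)$ are optimal. The exponent $2\nu/3$ and
the threshold $2/3$ are optimal too, already in the setting of \cite{BKRS}.

\begin{pr}\label{sharp}
Let $\beta>0$ be constant, $\E=\inf\sigma(H_\beta)$, and $L>0$.\\
{\rm(i)} Let $\kappa>0$ and $\alpha\in(0,2)$. There is a smooth $\eps\ge0$
satisfying Assumption \ref{A1} and $|\dot\eps|\le C\jb x^{-1-\alpha}$ for which
$$\limsup_{\lambda\downarrow0}\ \lambda^{2\nu/3}|\ln\lambda|\,
\big(\W(\lambda)-\N(\lambda)\big)>0 .$$
{\rm(ii)} Suppose that the ground state of the Dirichlet Laplacian in $\omega$
is not annihilated by $\pd_\varphi$, and that $\beta$ is small enough. If
$\alpha\le2/3$ and $\eps=L|x|^{-\alpha}$ for large $|x|$, then
$\N(\lambda)-c_0\lambda^{-\nu}\to-\infty$.
\end{pr}

\begin{remark}
Part (iv) of Theorem \ref{main} contains \cite[Theorem 4.4]{BKRS}, with the
conditions on $\dot\eps$, on the sign of $\eps$ and on $\omega$ removed. The
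hypotheses of parts (ii) and (iii) are weaker than those made in \cite{BKRS,R}
for the same $\alpha$. To illustrate (iii), take the bottom edge with
$\kappa>0$ and
$$\eps(x)=\frac\mu{4\kappa x^2}\Big(1+\frac l{\ln^2|x|}\Big)$$
for large $|x|$. The substitution $|x|=e^t$, $y=e^{t/2}z$ turns \eqref{ode} into
$z''+lz/(4t^2)=0$. Hence
$\N(\lambda)=\pi^{-1}(l-1)_+^{1/2}\ln|\ln\lambda|+O(1)$, and at the critical
value $L=\mu/4\kappa$ both finite and infinite discrete spectra occur. We do
not treat non-regular edges, and we do not claim (i) when some $\kappa_j$
vanishes.
\end{remark}

For a bounded real $U$ and an interval $I$, let $\nn(U;I)$ be $n_-$ of the
Dirichlet operator $-d^2/dx^2-U$ on $I$, and put $\nn(U)=\nn(U;\re)$. All the
statements above are derived from the following one, which needs no rate of
decay.

\begin{theorem}\label{reduction}
Let $w$ be a weight such that $\eps$ varies by $O(w)$. There is $C$ such that
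for all small $\lambda>0$
$$
\sum_{j=1}^M\nn(U_{j,\lambda}-Cw)-C\ \le\ \N(\lambda)\ \le\
\sum_{j=1}^M\nn(U_{j,\lambda}+Cw)+C .
$$
\end{theorem}

\subsection{Auxiliary results}

Let $\one_n$ be the multiplication by the indicator of $\{n\le x_3<n+1\}$, in
spaces of vector-valued $\Lt$ functions on $\Omega$ or on $\re$. We call an
operator $T$ between such spaces \emph{local} if
$$\|\one_nT\one_m\|\le C_N\jb{n-m}^{-N}\quad\text{for every }N .$$
The Schur test bounds $\|T\|$ by a multiple of $C_2$. Products and adjoints of
local operators are local. The first lemma is a version of the Combes--Thomas
estimate \cite{CT}.

\begin{lemma}\label{CT}
Let $T:\Ho\to{\rm H}^{-1}$, over $\Omega$ or $\re$, be an isomorphism which is
the sum of a second-order operator in divergence form with bounded coefficients
and a local operator. Then $T^{-1}$ and $\nabla T^{-1}$ are local. Their
constants depend only on $\|T^{-1}\|$ and on the bounds for the two summands.
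\end{lemma}

\begin{proof}
Fix $N$ and $m$, and let $\rho(x_3)=\jb{\eta\min(|x_3-m|,r)}^N$ with
$0<\eta\le1$ and $r>0$. Then $|\rho'|\le N\eta\rho$ and
$|\rho(x)/\rho(y)-1|\le C_N\eta\jb{x-y}^{N+1}$. By the Leibniz rule for the
first summand and the Schur test for the second,
$\|\rho T\rho^{-1}-T\|_{\Ho\to{\rm H}^{-1}}\le C_N\eta$. So for a small $\eta$,
independent of $m$ and $r$, we have $\|\rho T^{-1}\rho^{-1}\|\le2\|T^{-1}\|$.
Hence $\|\rho T^{-1}\one_mf\|_{{\rm H}^1}\le C\|f\|$. Let $r\to\infty$.
\end{proof}

We use the following facts of Sturm theory freely. The number $\nn(U;I)$ is
monotone in $U$, and cutting $I$ at a point changes the total count by at most
one. For bounded $I$, it differs by at most one from the number of zeros in $I$
of any non-trivial real solution of $y''+Uy=0$, and
\begin{equation}\label{sturm}
\pi^{-1}|I|\,(\inf_IU)_+^{1/2}-1\le\nn(U;I)\le\pi^{-1}|I|\,(\sup_IU)_+^{1/2}.
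\end{equation}

\begin{lemma}\label{wkb}
Let $I=(R,\infty)$ with $R\ge1$, $\alpha\in(0,2)$ and $\delta>0$. Let
$g\in C^1(I)$ be integrable, with $g\ge cx^{-1-\alpha}$ and $|xg'|\le Cg$. Put
$w=g+x^{-1/2-\delta}g^{1/2}$. Suppose that the real functions $U\in C^2(I)$ and
$r$ satisfy
$$cg\le-U'\le Cg,\qquad|U''|\le Cg/x,\qquad U(X)=0,\qquad|r|\le Cw .$$
Then, uniformly in such $U,r$ and in large $X$, both $\nn(U+r;I)$ and
$\pi^{-1}\int_I(U+r)_+^{1/2}$ are equal to $\pi^{-1}\int_IU_+^{1/2}+O(1)$.
\end{lemma}

\begin{proof}
We have $g(y)\asymp g(x)$ for $y\asymp x$. Therefore
\begin{equation}\label{Ubelow}
|U(x)|\ge c\,g(x)\,d(x),\qquad d(x):=\min(x,|x-X|).
\end{equation}
The lower bound on $g$ implies $w\le Cg^{2/3}$ and $w=o(xg)$. It also implies
that $\ell:=g(X)^{-1/3}$ is $o(X)$. By \eqref{Ubelow} there is a constant $C_1$
such that $U+r\le0$ for $x\ge X+C_1\ell$. On $|x-X|\le C_1\ell$ we have
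$|U|+|r|\le C\ell^{-2}$, so this interval contributes $O(1)$ to all three
quantities.

It remains to consider $I'=(R,X-C_1\ell)$. There we put $k=U^{1/2}$. By
\eqref{Ubelow},
\begin{equation}\label{wk}
\int_{I'}\frac wk\le C\int_R^X\frac{|U'|}{U^{1/2}}
+C\int_R^Xx^{-1/2-\delta}d^{-1/2}\le C .
\end{equation}
Since $|(U+r)_+^{1/2}-k|\le|r|/k$, this proves the assertion about the integral.

For a real solution of $y''+(U+r)y=0$, write $y=a\sin\phi$ and $y'=ka\cos\phi$.
Then
$$\phi'=k+\frac rk\sin^2\phi+mk\sin2\phi,\qquad m:=\frac{U'}{4U^{3/2}},$$
and the number of zeros of $y$ in $I'$ is $\pi^{-1}\int_{I'}\phi'+O(1)$. In the
last term of the equation substitute $k=\phi'-(r/k)\sin^2\phi-mk\sin2\phi$, and
integrate $m\phi'\sin2\phi$ by parts. This gives
$$
\Big|\int_{I'}(\phi'-k)\Big|\le\sup_{I'}|m|
+\int_{I'}\Big(|m'|+m^2k+(1+|m|)\frac{|r|}k\Big).
$$
By \eqref{Ubelow}, $|m|\le Cg^{-1/2}d^{-3/2}$ and
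$|m'|+m^2k\le Cg^{-1/2}d^{-5/2}$. For $x\le X/2$ these bounds are at most
$Cx^{\alpha/2-1}$ and $Cx^{\alpha/2-2}$. For $x\ge X/2$ they are at most
$C\ell^{3/2}(X-x)^{-3/2}$ and $C\ell^{3/2}(X-x)^{-5/2}$. Since $\alpha<2$ and
$X-x\ge C_1\ell$, both $\sup|m|$ and $\int(|m'|+m^2k)$ are bounded. Together
with \eqref{wk} this completes the proof.
\end{proof}

The next proof uses a relative Pr\"ufer angle, as in \cite{KT}.

\begin{lemma}\label{euler}
Let $q,r$ be bounded and real on $I=(R,\infty)$, with $x^2q(x)\to l\in\re$ and
$r=O(x^{-2-\delta})$, $\delta>0$. Let $Z(\rho)$ count the zeros in $(R,\rho)$ of
a non-trivial real solution of $y''+qy=0$. Then for every fixed $b>0$
$$\nn(q+r-b\lambda;I)=Z(\lambda^{-1/2})+O(1).$$
\end{lemma}

\begin{proof}
If $l<1/4$, both sides are bounded by Hardy's inequality. Let $l\ge1/4$. The
potential $q+r-b\lambda$ is negative for $x>C\lambda^{-1/2}$, and by
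\eqref{sturm} the interval $(\lambda^{-1/2},C\lambda^{-1/2})$ contributes
$O(1)$. Put $x=e^t$, $y=e^{t/2}z$, $t_0=\ln R$ and $t_1=\ln\lambda^{-1/2}$. The
equation $y''+qy=0$ becomes $z''+Qz=0$, where $Q=x^2q-1/4$ has a limit
$Q_\infty\ge0$. Adding $r$ to $q$ adds $O(e^{-\delta(t-t_0)})$ to $Q$, and
subtracting $b\lambda$ adds $-be^{-2(t_1-t)}$. So it suffices to prove the
following claim and apply it twice.

\emph{Let $Q$ be bounded with $Q\to Q_\infty\ge0$, and let
$|f(t)|\le Ce^{-\delta|t-s|}$ on $[t_0,t_1]$ for some $s\in[t_0,t_1]$. Then
replacing $Q$ by $Q+f$ changes the number of zeros in $[t_0,t_1]$ by $O(1)$,
uniformly in $s$ and $t_1$.}

Let $z_1,z_2$ solve $z''+Qz=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $s$.
Write $z_1+iz_2=ae^{i\phi}$, so that $\phi'=a^{-2}$. The energy
$z'^2+\varkappa^2z^2$ has logarithmic derivative at most
$|Q-\varkappa^2|/\varkappa$ in modulus. Taking $\varkappa^2=Q_\infty$, or
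$\varkappa$ small if $Q_\infty=0$, we get $a^2\le Ce^{\delta|t-s|/2}$.

Write a solution of the perturbed equation as
$(z,z')=\sum_ic_i(t)(z_i,z_i')$, and let $\vartheta=\arg(c_1+ic_2)$. Then
$c_1'=fzz_2$ and $c_2'=-fzz_1$, whence
$$z=|c_1+ic_2|\,a\cos(\phi-\vartheta),\qquad
\vartheta'=-fa^2\cos^2(\phi-\vartheta).$$
Thus $\phi-\vartheta$ is strictly increasing near each zero of $z$, and the
number of these zeros is $\pi^{-1}\int(\phi'-\vartheta')+O(1)$. Since
$\int|\vartheta'|\le\int|f|a^2\le C$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

We add to $\tau(H_{\beta-\eps}-\E)$ a non-negative operator which moves the
essential spectrum away from zero. This is a variant of the Grushin reduction
for slowly varying perturbations of periodic operators, cf.\ \cite{GMS}. The
resulting Birman--Schwinger operator acts in $\Lt(\re;\mathbb C^M)$, and we
compare it with that of a one-dimensional differential operator. All estimates
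are uniform in small $\lambda\ge0$.

\subsubsection{Removing the edge}

Choose $p_0>0$ so small that the intervals $[k_j-p_0,k_j+p_0]$ are disjoint
modulo $2\pi$, the eigenvalue defining $z_j(p,0)$ is simple for $|p|\le p_0$,
and $z_j(p,0)>0$ for $0<|p|\le p_0$. Let $\chi\in C_0^\infty(-p_0,p_0)$ satisfy
$0\le\chi\le1$ and $\chi(0)=1$. Define $J:\Lt(\re;\mathbb C^M)\to\Lt(\Omega)$ by
$$
Jf=(2\pi)^{-1/2}\sum_{j=1}^M\int e^{i(k_j+p)x_3}\chi(p)\psi_j(p)\hat f_j(p)\,dp .
$$
Integration by parts in $p$ shows that the Hilbert--Schmidt norm of
$\one_nJ\one_m$ is $O(\jb{n-m}^{-N})$ for all $N$. So $J$ is local and $J\one_m$
is Hilbert--Schmidt. The Bloch fiber of $JJ^*$ at $k_j+p$ is
$\chi(p)^2|\psi_j(p)\rangle\langle\psi_j(p)|$, and its other fibers vanish.

Put $A(e)=\tau(H_{\beta-e}-\E)+JJ^*$. Each fiber of $A(0)$ is invertible, since
$z_j(p,0)+\chi(p)^2>0$. By compactness in $k$, the operator $A(0)$ is
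invertible, hence an isomorphism $\Ho\to{\rm H}^{-1}$. Consequently
$\cR(e)=(A(e)+\lambda)^{-1}:{\rm H}^{-1}\to\Ho$ exists and is uniformly bounded
for small $e$ and $\lambda$. The operator
$$S(e)=1-J^*\cR(e)J$$
is a diagonal Fourier multiplier. Its entries $s_j(p,e,\lambda)$ are smooth and
equal $1$ for $|p|\ge p_0$. For $|p|\le p_0$ we have
\begin{equation}\label{s0}
s_j(p,0,\lambda)=\frac{z_j(p,0)+\lambda}{z_j(p,0)+\lambda+\chi(p)^2}.
\end{equation}

We also need the form of $s_j$ near $(p,e,\lambda)=0$. Let
$\tilde h=\tau(h(k_j+p,e)-\E)+\lambda$ and $\varphi=\chi(p)\psi_j(p)$. If
$z_j+\lambda\ne0$, the formula for a rank-one perturbation gives
$s_j=(1+\langle\tilde h^{-1}\varphi,\varphi\rangle)^{-1}$. Separating the
eigenvalue $z_j+\lambda$ of $\tilde h$, we can write
$\langle\tilde h^{-1}\varphi,\varphi\rangle=a/(z_j+\lambda)+a'$ with smooth
$a,a'$ and $a(0)=1$. Hence, by continuity, near the origin
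\begin{equation}\label{sfac}
s_j=\frac{z_j+\lambda}{a+(z_j+\lambda)(1+a')}.
\end{equation}

Now consider $A_\eps=\tau(H_{\beta-\eps}-\E)+JJ^*$. As in \eqref{compact}, the
resolvents of $A_\eps$ and $A(0)$ have a compact difference, so
$0\notin\sigma_{\rm ess}(A_\eps)$. Let $K_0$ be the orthogonal projection onto
$\ker A_\eps$, and put $K=\one_{\{|x_3|\le r\}}K_0\one_{\{|x_3|\le r\}}$. For
large $r$ this finite-rank local operator is so close to $K_0$ that $A_\eps+K$
is invertible. Fix such an $r$. For $0\le\lambda\le\lambda_1$, with $\lambda_1$
small, put
$$\cR=(A_\eps+K+\lambda)^{-1},\qquad S=S_\lambda=1-J^*\cR J .$$

\subsubsection{Freezing the perturbation}

Let $e_n=\eps_\flat(n)$. Since $\eps$ varies by $O(w)$, and $w\ge c$ on bounded
sets,
\begin{equation}\label{osc}
|\eps(x)-e_n|+|\eps_\flat(x)-e_n|\le Cw(n)\jb{x-n}^{\gamma+1}.
\end{equation}
Consider families $T(e)$, $|e|\le e_0$, such that $T(e)$ and
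$(T(e)-T(e'))/(e-e')$ are uniformly local. For a local $T$ we write
$T\approx T(\cdot)$ if
$$\|\one_n(T-T(e_n))\one_m\|\le C_Nw(n)\jb{n-m}^{-N}\quad\text{for every }N .$$
In that case \eqref{osc} and the defining property of a weight give
$$
\|\one_l(T-T(e_n))\one_m\|\le C_Nw(n)\jb{l-n}^{\gamma+1}\jb{l-m}^{-N}.
$$
Taking $n=m$ shows that the relation $\approx$ passes to adjoints. It also
passes to products, as one sees by inserting $\sum_l\one_l$ in
$$T_1T_2-T_1(e_n)T_2(e_n)=(T_1-T_1(e_n))T_2+T_1(e_n)(T_2-T_2(e_n)).$$

By Lemma \ref{CT}, the operators $\cR$, $\nabla\cR$, $\cR(e)$ and
$\nabla\cR(e)$ are uniformly local. We have
\begin{equation}\label{resid}
\cR-\cR(e)=\tau(\nabla\cR(e))^*(G_{\beta-e}-G_{\beta-\eps})\nabla\cR-\cR(e)K\cR .
\end{equation}
The analogous identity for $\cR(e')-\cR(e)$ shows that $\cR(\cdot)$ is a family
of the kind just described. Take $e=e_n$ in \eqref{resid}. The first term is
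estimated by \eqref{osc}. The blocks of the second are
$O(\jb n^{-N}\jb m^{-N})$ for every $N$, while $w(n)\ge c\jb n^{-\gamma}$. Thus
$\cR\approx\cR(\cdot)$, and
\begin{equation}\label{Sapprox}
S\approx S(\cdot).
\end{equation}

We claim that
\begin{equation}\label{BS}
\N(\lambda)=n_-(S_\lambda)+O(1).
\end{equation}
The blocks $\one_n(S-S(0))\one_m$ are compact. By \eqref{Sapprox} their norms
are $O((w(n)+|e_n|)\jb{n-m}^{-2})$, so $S-S(0)$ is compact. By \eqref{s0}, the
essential spectrum of $S_\lambda$ is then contained in
$[\lambda/(1+\lambda),\infty)$. Put $\tilde H=\tau(H_{\beta-\eps}-\E)+K$. The
map $f\mapsto\cR Jf$ is a bijection from $\ker S_\lambda$ onto
$\ker(\tilde H+\lambda)$, with inverse $J^*$. The derivative
$\pd_\lambda S_\lambda=J^*\cR^2J$ is therefore positive definite on
$\ker S_\lambda$. So the eigenvalues of the analytic family $S_\lambda$ cross
zero only upwards, and
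$$n_-(S_\lambda)-n_-(S_{\lambda_1})=\sum_{\lambda<t\le\lambda_1}\dim\ker(\tilde H+t).$$
Since $K$ has finite rank, \eqref{BS} follows.

\subsubsection{Reduction to one-dimensional operators}

Let $D=-i\,d/dx$, and define by its quadratic form the operator
$$P=\bigoplus_{j=1}^M\Big(\big(D-\xi_j(\eps_\flat(x),\lambda)\big)^2
-U_{j,\lambda}(x)\Big).$$
We may assume $|V_j|\le1/2$, so that $P+1\ge1/2$. Lemma \ref{CT}, \eqref{osc}
and the resolvent identity show, as above, that
\begin{equation}\label{Papprox}
(P+1)^{-1}\approx{\rm diag}\,\big(\pi_j(D,\cdot,\lambda)+1\big)^{-1}.
\end{equation}

Put $t_j=1-(\pi_j+1)^{-1}=\pi_j/(\pi_j+1)$. For small $(e,\lambda)$, the quotient
$t_j/s_j$ extends to a smooth positive function of $(p,e,\lambda)$, $p\in\re$.
Near $p=0$ this follows from \eqref{prep} and \eqref{sfac}. Away from $p=0$,
both functions are positive by \eqref{s0} and continuity. Let
$y_j=(t_j/s_j)^{1/2}$. Since $s_j=1$ for $|p|\ge p_0$, the function $y_j-1$ and
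all its derivatives are $O(\jb p^{-2})$. Hence the convolution kernel of
$y_j(D,e,\lambda)-1$, and its derivatives in $e$ and $\lambda$, are bounded and
rapidly decreasing. Put
$$Y(e)={\rm diag}\,y_j(D,e,\lambda),\qquad Y=\sum_n\one_nY(e_n).$$
Then $Y\approx Y(\cdot)$. By the Schur test, $Y$ differs by $O(e_0+\lambda)$ in
norm from the invertible operator ${\rm diag}\,y_j(D,0,0)$. So $Y$ is
invertible, and $n_-(S)=n_-(Y^*SY)$. Since $y_j^2s_j=t_j$, relations
\eqref{Sapprox} and \eqref{Papprox} give
\begin{equation}\label{Xi}
Y^*SY=1-(P+1)^{-1}+\Xi,\qquad\Xi\approx0 .
\end{equation}
Thus $F=w^{-1/2}\Xi w^{-1/2}$ is self-adjoint and uniformly local, and
$\pm\Xi\le C_2w$, where $C_2$ bounds $\|F\|$.

The function $C_2w$ need not be small on bounded sets, and we correct this by
an operator of finite rank. We have
$$\Xi=Y^*S(Y-1)+Y^*(S-1)+(Y^*-1)+(P+1)^{-1}.$$
Each term, multiplied by $\one_m$ on the right, is Hilbert--Schmidt uniformly
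in $\lambda$. For the last one this holds because
$\one_m:{\rm H}^1(\re)\to\Lt(\re)$ is Hilbert--Schmidt. Let $\Pi$ be the
indicator of a bounded interval outside which $C_2w\le1/4$, and put
$\eta=1/(4\sup w)$. By locality, $F-(1-\Pi)F(1-\Pi)$ is within $\eta/2$ of its
compression to a larger bounded interval, independent of $\lambda$. That
compression is uniformly Hilbert--Schmidt, so it is within $\eta/2$ of a
self-adjoint operator $F'$ of bounded rank. Therefore
$$\pm(\Xi-w^{1/2}F'w^{1/2})\le\tilde w:=(C_2(1-\Pi)+\eta)w\le\tfrac12 .$$
By \eqref{Xi},
$$
n_-\big(1+\tilde w-(P+1)^{-1}\big)-C\le n_-(S)\le
n_-\big(1-\tilde w-(P+1)^{-1}\big)+C .
$$
The Birman--Schwinger principle gives
$$n_-\big(1\pm\tilde w-(P+1)^{-1}\big)=n_-\big(P+1-(1\pm\tilde w)^{-1}\big).$$
Since $(1+\tilde w)^{-1}\ge1-\tilde w$ and $(1-\tilde w)^{-1}\le1+2\tilde w$, we
obtain
$$n_-(P+\tilde w)-C\le n_-(S)\le n_-(P-2\tilde w)+C .$$
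Finally, conjugation by $\exp(i\int_0^x\xi_j(\eps_\flat,\lambda))$ removes
$\xi_j$ from $P$. As $\tilde w\le Cw$, the theorem follows from \eqref{BS}. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{expansion}}

By Theorem \ref{reduction} we have to evaluate $\nn(U_{j,\lambda}\pm Cw)$ for
each $j$. A fixed bounded interval contributes $O(1)$ to this number and to
\eqref{WU}. So we may work on $(R,\infty)$ with $R$ as large as we please; the
negative half-line is treated in the same way.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $w=g+|x|^{-1/2-\delta}g^{1/2}$ for large $|x|$, and $w=1$ elsewhere.
Assumption \ref{A2} implies that $\eps_0$ is monotone and of constant sign for
large $x$, that $xg\le C|\eps_0|$, that $w$ is a weight, and that $\eps$ varies
by $O(w)$. Put $U=V_j(\eps_0,\lambda)$. Then $U_{j,\lambda}-U=O(w)$.

If $\kappa_j\eps_0<0$, then $U\le-cxg$ by \eqref{Vlin}. Since $w=o(xg)$, the
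half-line contributes $O(1)$ to both sides. If $\kappa_j\eps_0>0$, then
$-U'\asymp g$ and $|U''|\le C(g^2+g/x)\le Cg/x$. Moreover, $U$ has a zero $X$
which tends to infinity as $\lambda\downarrow0$. Lemma \ref{wkb} and \eqref{WU}
give the result.

(ii) Take $w=\jb x^{-1-\alpha}$. By \eqref{Vlin}, $U_{j,\lambda}+Cw\le0$ for
$x\ge X:=C'\lambda^{-1/\alpha}$. Cover $(R,X)$ by consecutive intervals, the one
starting at $x$ having length $\ell=x^{(1+\alpha)/3}$. Their number is
$O(X^{(2-\alpha)/3})=O(\lambda^{-2\nu/3})$. On each of them $w$ and the
oscillation of $U_{j,\lambda}$ are $O(\ell^{-2})$. By \eqref{sturm}, each
contributes $\pi^{-1}\int(U_{j,\lambda})_+^{1/2}+O(1)$.

(iii) Take $w=\jb x^{-2-\delta}$, where we may assume $\delta\le2$, and put
$q=\kappa_j\eps/\mu_j$. By \eqref{Vlin}, for small $\lambda$
$$q-C'w-2\lambda/\mu_j\le U_{j,\lambda}\pm Cw\le q+C'w-\lambda/(2\mu_j).$$
Apply Lemma \ref{euler} to both bounds.

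(iv) Take the weight \eqref{wcan}, which is $o(|x|^{-\alpha})$ under Assumption
\ref{A1}. Given $\eta\in(0,1)$, for large $x$ and small $\lambda$ we have
$$
(\kappa_jL-\eta)x^{-\alpha}-(1+\eta)\lambda\le\mu_j(U_{j,\lambda}\pm Cw)
\le(\kappa_jL+\eta)x^{-\alpha}-(1-\eta)\lambda .
$$
By Lemmas \ref{wkb} and \ref{euler}, for every real $l$
\begin{equation}\label{model}
\nn(lx^{-\alpha}-\lambda;(R,\infty))=O(1)+
\begin{cases}
\frac1{\pi\alpha}B(\frac32,\nu)\,l_+^{1/\alpha}\lambda^{-\nu},&\alpha<2,\\[1mm]
\frac1{2\pi}(l-\frac14)_+^{1/2}|\ln\lambda|,&\alpha=2 .
\end{cases}
\end{equation}
Adding the two half-lines and letting $\eta\downarrow0$, we get the limits. The
assertions on boundedness follow by fixing a small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{expansion}]
For (ii), repeat the proof of Theorem \ref{main} (iii) with
$q=\kappa_jL/(\mu_jx^2)$, and use \eqref{model}.

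For (i), Assumption \ref{A2} holds with $\eps_0=L|x|^{-\alpha}$. By the proof of
Theorem \ref{main} (i), we may replace $\eps$ by $\eps_0$ in \eqref{WU}, and only
the indices with $\kappa_jL>0$ matter. Suppose $L>0$; the other case is
symmetric. The equation $V_j(t,\lambda)=0$ defines an analytic function
$t=\lambda/\kappa_j+O(\lambda^2)$. We can write $V_j(e,\lambda)=(e-t)v(e,t)^2$
with $v$ analytic and $v(0,0)=(\kappa_j/\mu_j)^{1/2}$. After the substitution
$e=L|x|^{-\alpha}$, the $j$th term of \eqref{WU} becomes
$$\frac{2L^{1/\alpha}}{\pi\alpha}\int_t^{e_0}v(e,t)(e-t)^{1/2}e^{-\nu-3/2}\,de+O(1).$$
Replacing $v$ by its Taylor polynomial of degree $\lfloor\nu\rfloor$ changes the
integral by $O(1)$, since $t\le e$. A monomial $e^at^b$ contributes
$B(\frac32,\nu-a)t^{a+b-\nu}+O(1)$ to the integral if $a<\nu$. It contributes
$|\ln t|+O(1)$ if $a=\nu$, in which case $b=0$. It remains to expand $t$ in
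powers of $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

(i) We insert long, slightly corrugated plateaus into the graph of
$L|x|^{-\alpha}$. Let $X_1$ be large, $X_{n+1}=\exp X_n$ and
$\ell_n=X_n^{(1+\alpha)/3}$. Let $I_n=[X_n,X_n']$ have as its length the largest
multiple of $\ell_n$ not exceeding $X_n/\ln X_n$. Let $\varrho(x)$ be the
measure of the part of the segment between $0$ and $x$ lying outside
$\bigcup I_n$. Then $\varrho(x)/|x|\to1$.

Take a smooth $1$-periodic function $f$ with $f(0)=0$, $\max f>0$ and
$\int_0^1f<0$. After multiplying it by a small constant, the Neumann operator
$-d^2/dy^2-\kappa f/\mu$ on $(0,1)$ is strictly positive. Put
$$\eps_1(x)=L\max(\varrho(x),1)^{-\alpha}
+\sum_n\one_{I_n}(x)\,\ell_n^{-2}f\big((x-X_n)/\ell_n\big).$$
We have $\ell_n^{-3}=X_n^{-1-\alpha}$ and $\ell_n^{-2}=o(X_n^{-\alpha})$. So
$\eps_1$ is positive, satisfies Assumption \ref{A1}, and is Lipschitz with
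$|\dot\eps_1|\le Cw$, where $w=\jb x^{-1-\alpha}$. Let $\eps$ be its convolution
with a non-negative mollifier supported in $[-1,1]$. Then $\eps$ has the
required properties, and $\eps-\eps_1=O(w)$.

Define $\lambda_n$ by $V(L\varrho(X_n)^{-\alpha},\lambda_n)=0$, so that
$\lambda_n\asymp X_n^{-\alpha}$. We compare $\nn(U_{\lambda_n}+Cw)$ with
\eqref{WU} piece by piece. The interval $(0,X_{n-1}')$ contributes $O(\ln X_n)$
to both, and $(X_{n+1},\infty)$ contributes nothing. On the negative half-line,
and on $(X_{n-1}',X_{n+1})\setminus I_n$ in the variable $\varrho$, the potential
is $V(L\varrho^{-\alpha},\lambda_n)+O(\varrho^{-1-\alpha})$. By Lemma \ref{wkb},
the two contributions of these sets agree up to $O(\ln X_n)$.

On $I_n$ we have $w=o(\ell_n^{-2})$. Hence both $U_{\lambda_n}$ and
$U_{\lambda_n}+Cw$ are of the form
$$\ell_n^{-2}\big(\kappa\mu^{-1}f((x-X_n)/\ell_n)+o(1)\big).$$
Neumann bracketing on the periods gives $\nn(U_{\lambda_n}+Cw;I_n)=0$ for large
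$n$. On the other hand, $I_n$ contributes at least $c|I_n|/\ell_n$ to
\eqref{WU}. By Theorem \ref{reduction},
$$\W(\lambda_n)-\N(\lambda_n)\ge c\,\frac{X_n^{(2-\alpha)/3}}{\ln X_n}-C\ln X_n
\ge c'\,\frac{\lambda_n^{-2\nu/3}}{|\ln\lambda_n|}$$
for large $n$.

\medskip

(ii) The function ${\sf E}(p,b)$ is analytic near $(0,0)$. It is invariant under
$(p,b)\mapsto(-p,-b)$ and, by complex conjugation, under $p\mapsto-p$. So
${\sf E}(p,b)=\Phi(p^2,b^2)$ with $\Phi$ analytic. Here $\pd_1\Phi(0,0)=1$, and
$\pd_2\Phi(0,0)>0$ by the hypothesis on the ground state.

Put $s=2\beta e-e^2$. By \eqref{prep}, $V=V(e,\lambda)$ solves
$\Phi(V,\beta^2-s)=\Phi(0,\beta^2)-\lambda$. The implicit function theorem gives
$V=as-\lambda/\mu+O(s^2+\lambda^2)$, uniformly in small $\beta$. Here
$a=\kappa/(2\beta\mu)$ tends to $\pd_2\Phi(0,0)$ as $\beta\to0$. Thus, for
$0\le e\le\beta$ and with $V^{\rm lin}=(\kappa e-\lambda)/\mu$,
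$$V=V^{\rm lin}-ae^2+O(\beta^2e^2+\lambda^2).$$
If $V>0$, then $\lambda\le C\beta e$. So for small $\beta$ we have
$V\le V^{\rm lin}-ae^2/2$ wherever $V>0$. Fix such a $\beta$. Then
$V_+^{1/2}\le(V^{\rm lin})_+^{1/2}$ for all small $e,\lambda\ge0$, and
$V_+^{1/2}\le(V^{\rm lin})^{1/2}-ce^{3/2}$ if in addition $\kappa e\ge2\lambda$.
By Theorem \ref{main} (i) and \eqref{WU},
$$\N(\lambda)\le c_0\lambda^{-\nu}+O(1)
-c\int_{\{|x|>R,\ \kappa\eps(x)\ge2\lambda\}}\eps(x)^{3/2}\,dx .$$
The last integral tends to infinity, because $3\alpha/2\le1$. \qed

\end{document}
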